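\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ent}{ent}

\newtheorem*{teorema}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}

\title[Wild Milnor attractors: an elementary proof]{Wild Milnor attractors on the three-torus: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Potrie. There is an open set of diffeomorphisms of $\TT^3$ whose generic elements have no attractors, in which all chain-recurrence classes but one lie in periodic discs, and in which the global Milnor attractor, the measure of maximal entropy and (in class $C^2$) the SRB measure are unique. The proof uses no blenders, no Newhouse theory and no Pesin theory. A single perturbation rules out attractors in every $C^r$ topology.
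\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{}
Bonatti, Li and Yang \cite{BLY} discovered that every compact three-manifold carries an open set of diffeomorphisms whose generic elements have no attractor. In 2011, Potrie \cite{P1} found such a set among the deformations of a linear Anosov map, and described its recurrence and its ergodic theory. His result, made precise in section \ref{s.statement}, is the following.

\begin{teorema}[Potrie]
Some nonempty $C^1$-open subset of $\Diff^r(\TT^3)$ has these properties. Its $C^r$-generic elements have infinitely many chain-recurrence classes and no attractor. For each of its elements:
\begin{itemize}
\item[-] all chain-recurrence classes but one lie in periodic surfaces;
\item[-] a unique Milnor attractor attracts almost every point;
\item[-] there is exactly one measure of maximal entropy;
\item[-] if $r\ge2$, there is exactly one SRB measure.
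\end{itemize}
\end{teorema}

\subsubsection{}
The proof in \cite{P1} (see also \cite{P2}), which is the only one we know, relies on several deep theorems. Attractors are excluded by the dichotomy of \cite{BDP} when $r=1$. When $r\ge2$ they are excluded by the robust tangencies of \cite{BD}, which come from blenders, together with the Newhouse theory of \cite{PV}. The SRB measure comes from the theory of mostly contracting systems \cite{BV}, and so from Pesin theory. The measure of maximal entropy comes from \cite{BF}.

\subsubsection{}
We use none of these results. We choose a slightly different deformation $f$ of a linear map $A$, and make three observations about it and its semiconjugacy $h$ to $A$.
\begin{itemize}
\item[-] If the two center separatrices of a saddle end at the same point, they form a loop. Small copies of this loop return near the stable curve of the saddle, and a loop with at most one singular point is tangent to every direction. One small rigid motion then creates a source.
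\item[-] Outside the closure $H$ of the one-point fibers of $h$, the stable coordinate of $h$ is locally constant. A compact invariant set disjoint from $H$ therefore projects into finitely many unstable segments, and hence to a finite set.
\item[-] A one-step inequality shows that center-stable distances contract in the mean along unstable curves. Thus $H$ attracts almost every point. In class $C^2$ the holonomy is also bi-Lipschitz on half of each curve, and this replaces Pesin theory.
\end{itemize}

\subsection{Definitions and background results}\label{s.background}

Besides the stable manifold, Hartman--Grobman and Birkhoff theorems and the basic properties of linear Anosov maps, we use the following general facts.

\subsubsection{}\label{s.conley} {\bf Chain recurrence.}
Two points are chain equivalent if, for every $\eps>0$, a periodic $\eps$-pseudo-orbit passes through both. The equivalence classes are the \emph{chain-recurrence classes}. A class is a \emph{quasi-attractor} if it is a decreasing intersection of open sets $U_n$ with $f(\overline{U_n})\subset U_n$. It is an \emph{attractor} if, in addition, it has a neighborhood meeting no other class.

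By Conley's theory, quasi-attractors exist and the restriction of $f$ to any class is chain transitive \cite{R}, \cite[Chapter 10]{BDV}. The orbit of a periodic source is a class. The \emph{homoclinic class} of a hyperbolic fixed point is the closure of its transverse homoclinic points, and it lies in one chain-recurrence class.

Bonatti and Crovisier \cite{BC} proved that for $C^1$-generic $f$ every homoclinic class is a chain-recurrence class. This theorem is also used in \cite{P1}. We need it only for the equality $H_f=Q_f$ in part (f) below.

\subsubsection{} {\bf Partial hyperbolicity.}
Suppose that $Df$ maps a closed cone field around a line field strictly into itself and uniformly expands its vectors. Then $f$ is \emph{partially hyperbolic}: there is an invariant dominated splitting $E^{cs}\oplus E^u$ with $E^u$ inside the cones. A nonzero vector is in $E^{cs}$ exactly when its forward iterates never enter the cones. The splitting is continuous in the point and in $f\in\Diff^1$ \cite[Appendix B]{BDV}. The bundle $E^u$ is tangent to the \emph{strong unstable foliation}, and points on one of its leaves are asymptotic in the past \cite{HPS}.

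\subsubsection{}\label{s.measures} {\bf Milnor attractors and measures.}
The \emph{basin} of a compact invariant set $\Lambda$ is $\{x:\omega(x)\subset\Lambda\}$. Suppose that $\Lambda$ lies in one chain-recurrence class and that its basin has positive volume. It is a \emph{Milnor attractor} if every proper compact invariant subset has a basin of smaller volume, and a \emph{minimal} one if all those basins are null. An invariant probability $\mu$ is an \emph{SRB measure} if $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ on a set of positive volume.

We write $\ent$ for entropy. For a hyperbolic toral automorphism $A$, metric entropy is affine and upper semicontinuous, and $\Leb$ is the only measure maximizing it \cite[Chapter 8]{W}. If $h$ is a continuous surjection with $h\circ f=A\circ h$, and $\nu$ is $f$-invariant, the Ledrappier--Walters formula \cite{LW} gives
\begin{equation}\label{e.LW}
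\ent(f,\nu)\le\ent(A,h_*\nu)+\sup_y\ent_{top}(f,h^{-1}(y)).
\end{equation}

\subsection{Precise statement}\label{s.statement}

We prove Theorem A of \cite{P1} in the following form.

\begin{teoA}
There is an open set $\cU\subset\Diff^1(\TT^3)$ containing $C^\infty$ maps such that:
\begin{itemize}
\item[(a)] Each $f\in\cU$ is partially hyperbolic, and $E^{cs}$ is tangent to an invariant foliation $\cF^{cs}$ by surfaces.
\item[(b)] Each $f\in\cU$ has exactly one quasi-attractor $Q_f$. It contains a homoclinic class $H_f$.
\item[(c)] Any other chain-recurrence class lies in the orbit of a periodic disc of a leaf of $\cF^{cs}$.
\item[(d)] For $1\le r\le\infty$, a $C^r$-generic $f\in\cU\cap\Diff^r(\TT^3)$ has no attractor. It has infinitely many sources, and they accumulate on every point of $H_f$.
\item[(e)] Each $f\in\cU$ has a unique Milnor attractor $\tilde Q_f$ whose basin has full volume. It contains every Milnor attractor, and $\tilde Q_f\subset H_f\subset Q_f$.
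\item[(f)] If $f\in\cU$ is $C^2$, it has a unique SRB measure, whose support is $H_f=\tilde Q_f$. For $C^1$-generic $f\in\cU$ one has $\tilde Q_f=H_f=Q_f$. In both cases $\tilde Q_f$ is minimal and is the only Milnor attractor.
\item[(g)] Each $f\in\cU$ has a unique measure of maximal entropy.
\end{itemize}
\end{teoA}

Item (e) spells out the phrase ``unique Milnor attractor'' of \cite{P1} in the sense proved there, namely Milnor's likely limit set \cite[Lemma 1]{Mi}. For nongeneric maps that are only $C^1$, neither that proof nor ours excludes smaller Milnor attractors inside $\tilde Q_f$. In that regularity even Anosov maps can have horseshoes of positive volume \cite{RY}.

Two conclusions are slightly stronger than in \cite{P1}. The sources accumulate on all of $H_f$ also when $r\ge2$, and $\tilde Q_f\subset H_f$ for every $f\in\cU$. We do not treat Theorem B of \cite{P1}, which is a separate construction on other manifolds.

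\subsection{Remarks on the proof and on earlier work}

\subsubsection{}
Deformations of this kind go back to \cite{Ma1,Car,BV}. The rescaling in section \ref{s.F} is taken from \cite{BV}, and Lemma \ref{l.path} is the nested-arc argument of \cite{Ma1,BV}. The semiconjugacy is that of Franks \cite{Fr}. Using it to localize chain-recurrence classes is the central idea of \cite{P1}, where Crovisier is thanked for suggesting it. One-point fibers are used to single out a quasi-attractor in \cite{P3}. Our covering argument replaces the analysis of holonomies, fiber boundaries and pseudo-orbits in \cite{P1}.

\subsubsection{}
Asaoka \cite{As} and Bonatti, Li and Yang \cite{BLY} force tangencies with a returning copy of a Plykin attractor. This is the closest precedent for our loop, which needs only two fixed points. The creation of sinks or sources near tangencies is classical \cite{N}, and so is the use of a small rotation where invariant directions make a small angle \cite{Ma2}.

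\subsubsection{}
The SRB measure is obtained by the averaging of Pesin and Sinai \cite{PS} and a Hopf argument, as in \cite{BV}. Families of curves are used in the manner of \cite{Do}. The Baire argument for (f) is that of \cite{P1}, in the shorter form given for Anosov maps in \cite{BMOS}. We claim no new idea for (g). It follows \cite{BF,BFSV}, and the recent paper \cite{PRV} takes the same route in greater generality. The case we need is proved in full below.

\subsection{Organization of the paper}

Section \ref{s.mechanism} contains the perturbation that creates sources. Section \ref{s.example} constructs $\cU$ and proves Theorem A, first the topological statements and then the ergodic ones.

\section{A mechanism for creating sources}\label{s.mechanism}

Give $\TT^3$ a flat metric. Let $f$ be a partially hyperbolic $C^r$ diffeomorphism, $1\le r\le\infty$, with $\dim E^{cs}=2$. Let $q$ be a hyperbolic fixed point with
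$$\dim W^s(q)=1,\qquad |\det Df|_{E^{cs}(q)}|>1 .$$
The curve $W^s(q)$ is tangent to $E^{cs}$. The surface $W^u(q)$ is transverse to $E^{cs}$ near $q$, and hence everywhere by invariance. For $x'\in W^u(q)$ we can therefore define the line
$$\ell(x')=T_{x'}W^u(q)\cap E^{cs}(x').$$

\begin{prop}\label{p.source}
Let $x\in W^s(q)$, let $x_n\in W^u(q)$ for $n\ge1$, and let $W$ be an open set. Assume that:
\begin{itemize}
\item[(i)] $x_n\to x$ and $\ell(x_n)\to T_xW^s(q)$;
\item[(ii)] $x$ is not in the closure of $\{f^jx,\ f^{-j}x_n: j,n\ge1\}$;
\item[(iii)] for each $n$, some $f^{-j}x_n$ with $j\ge1$ lies in $W$.
\end{itemize}
Then $f$ is a $C^r$-limit of diffeomorphisms having a periodic source in $W$.
\end{prop}

\begin{proof}
Fix a small closed ball $V$ centered at $x$ and disjoint from the closure in (ii).

\emph{Orbit segments.} Fix $n$. In a Hartman--Grobman chart at $q$, the map $f$ is the product of a linear contraction $\Lambda_s$ and a linear expansion $\Lambda_u$. For some $m$ we have $f^mx=(\alpha,0)$ and $f^{-m}x_n=(0,\beta)$. Extend the orbit segment $(\Lambda_s^j\alpha,\Lambda_u^{j-l}\beta)$, $0\le j\le l$, by $m$ iterates at each end. With $k=l+2m$, this gives points $a_k$ and $b_k=f^ka_k$ such that
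$$\max_{0\le j\le k/2}\big(d(f^ja_k,f^jx)+d(f^{-j}b_k,f^{-j}x_n)\big)\to0\qquad(k\to\infty).$$
So for large $k$ the points $f^ja_k$, $0<j<k$, avoid $V$, and one of them lies in $W$. Moreover, the segment stays in any given neighborhood of $q$ except for boundedly many initial and final iterates. Hence $M_k=Df^k|_{E^{cs}(a_k)}$ satisfies $|\det M_k|\to\infty$.

\emph{Directions.} If vectors $u_k$ at $a_k$ converge to $u\notin T_xW^s(q)$, then $\|Df^ku_k\|\to\infty$. Indeed, a fixed iterate of $u$, and so of $u_k$ for large $k$, lies inside a narrow cone around $T_qW^u(q)$. This cone is preserved and expanded while the orbit stays near $q$. Symmetrically, if vectors $u'_k$ at $b_k$ converge to $u'\notin T_{x_n}W^u(q)$, then $\|Df^{-k}u'_k\|\to\infty$. Both statements also hold along subsequences.

In particular $\|M_k\|$ and $\|M_k^{-1}\|$ tend to infinity. Let $v_k$ and $v_k'$ be unit vectors most contracted by $M_k$ and by $M_k^{-1}$ respectively. Their images tend to zero, so the two statements force
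$$\RR v_k\to T_xW^s(q),\qquad \RR v_k'\to\ell(x_n).$$
By the singular value decomposition, $M_k$ sends $v_k^\perp$ to $\RR v_k'$ and $\RR v_k$ to $(v_k')^\perp$. Here orthogonal complements are taken in $E^{cs}$.

\emph{Closing.} Take $n$ large and then $k$ large. By (i) and the continuity of $E^{cs}$, there is a rigid motion $R$, as close to the identity as we wish, that sends
$$(b_k,\ \RR v_k',\ E^{cs}(b_k))\quad\text{to}\quad(a_k,\ \RR v_k,\ E^{cs}(a_k)).$$
Let $\zeta$ be a fixed smooth function supported in $V$ and equal to $1$ near $x$. Then $\Psi=\mathrm{id}+\zeta\cdot(R-\mathrm{id})$ is $C^\infty$-close to the identity and equals $R$ near $b_k$. The point $a_k$ is periodic for $g=\Psi\circ f$, and $Dg^k(a_k)=DR\circ Df^k(a_k)$.

This linear map preserves the plane $E^{cs}(a_k)$ and exchanges the lines $\RR v_k$ and $v_k^\perp$. Its restriction to the plane thus has trace zero, so both eigenvalues have modulus $|\det M_k|^{1/2}>1$. The third eigenvalue is that of the action on $\RR^3/E^{cs}(a_k)$. It is expanding for large $k$, because $E^u$ is uniformly expanded and $R$ is an isometry. Hence $a_k$ is a source, and its orbit meets $W$.
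\end{proof}

\section{The example in $\TT^3$. Proof of Theorem A}\label{s.example}

\subsection{Construction of the example}

\subsubsection{}
The companion matrix of $X^3-X-1$ has determinant $1$, one real eigenvalue greater than $1$, and two nonreal eigenvalues. In suitable linear coordinates $\TT^3=(\CC\times\RR)/\Gamma$, and each positive power of this matrix has the form
$$A(z,t)=(\lambda z,\sigma t),\qquad \sigma>1,\quad |\lambda|=\sigma^{-1/2}.$$
We use the norm $|(z,t)|=\max(|z|,|t|)$, and scale so that nonzero vectors of $\Gamma$ have norm at least $10$. Write $\lambda=e^a$ with $|\operatorname{Im}a|\le\pi$.

Let $\chi\ge0$ be smooth, supported in $(0,3)$ and equal to $1$ on $[\frac12,2]$. Let $Y$ be the vector field on $\CC$ given in polar coordinates by
$$\dot\rho=\chi(\rho)(1-\rho),\qquad\dot\theta=2\chi(\rho)\sin\theta .$$
Let $\psi:\RR\to[0,1]$ be smooth, even, nonincreasing on $[0,\infty)$ and supported in $(-3,3)$, with $\psi^{-1}(1)=[-2,2]$. For $s\in\RR$, let $\phi_s$ be the time-one map of
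$$Y_s(z)=\psi(s)Y(z)+a\,\big(1-\psi(s)\psi(|z|)\big)z .$$
Then $\phi_s(z)=\lambda z$ whenever $|s|\ge3$ or $|z|\ge3/|\lambda|$.

The map $\phi_0$ has a sink at $-1$ and a saddle at $1$, with eigenvalues $e^{-1}$ and $e^2$ at the saddle. The unstable separatrices of the saddle are the two halves of the unit circle. Its outer stable separatrix is unbounded, since $\dot\rho<0$ for $Y_0$ whenever $\rho>1$.

The derivative of $z\mapsto(1-\psi(s)\psi(|z|))z$ is bounded, symmetric and nonnegative. Since $\operatorname{Re}a<0$ and $|\operatorname{Im}a|\le\pi$, we get $\langle DY_s\,v,v\rangle\le c|v|^2$ with $c$ independent of $s$ and of the power $A$. Hence $\|D\phi_s\|\le e^c$. We fix $K>\max(4,e^c)$, and then a power $A$ with
$$\sigma>K^6 .$$

\subsubsection{}
The map $A$ has $(\sigma-1)|1-\lambda|^2>1$ fixed points. Choose one of them, $o\ne0$. Let $D\subset\TT^3$ be the closed ball of radius $3\delta$ around $0$. We take $\delta$ so small that $o\notin D$, that $7\delta(\sigma+1)<1$, and that every $A$-invariant probability $\nu$ satisfies
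\begin{equation}\label{e.concentration}
\nu(D)\ge\tfrac12\quad\Longrightarrow\quad\ent(A,\nu)\le\tfrac23\log\sigma .
\end{equation}
The last condition follows from upper semicontinuity of entropy. Indeed, any limit of such measures as $\delta\to0$ has an atom of mass at least $\frac12$ at $0$, and so has entropy at most $\frac12\log\sigma$.

\subsubsection{}\label{s.F}
For small $\eps>0$ put
$$F(z,t)=\big(\eps^2\phi_{t/\eps}(z/\eps^2),\ \sigma t\big)\quad\text{for }|(z,t)|\le1,$$
and $F=A$ on the rest of $\TT^3$. This is a smooth diffeomorphism, and it equals $A$ outside a ball of radius $O(\eps)$. We have $|F-A|=O(\eps^2)$, and the $t$-derivative of the first coordinate of $F$ is $O(\eps)$.

We use the same letters for maps and sets and for their lifts to $\CC\times\RR$, and write $f=(f^s,f^u)$. Fix $\eps$ so small that $F$, and hence every $f$ that is $C^1$-close to it, satisfies:
\begin{itemize}
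\item[(P1)] $|f-A|<\delta/4$.
\item[(P2)] $\|Df^u-\sigma\,dt\|<1$ and $\|Df^s\|<K$ everywhere, and $\|Df^s\|<1/K$ at distance at least $\delta$ from $\Gamma$.
\end{itemize}

Let $\cC=\{|z|\le|t|\}$. If $M$ is a value of $Df$, or an average of such values, then (P2) gives
\begin{equation}\label{e.cone}
Mv\in\operatorname{int}\cC,\qquad(\sigma-1)|v|\le|Mv|\le(\sigma+1)|v|\qquad(v\in\cC\setminus\{0\}).
\end{equation}
So $f$ is partially hyperbolic. Averaging over a segment shows that \eqref{e.cone} also holds for secants, with $v=y-x$ and $fy-fx$ in place of $Mv$.

\subsubsection{}
Define $h=h_f=(h^s,h^u)$ by
$$h^s(x)=\lim_{n\to\infty}\lambda^n z(f^{-n}x),\qquad h^u(x)=\lim_{n\to\infty}\sigma^{-n}t(f^nx).$$
By (P1), consecutive terms differ by at most $|\lambda|^n\delta/4$ and $\sigma^{-n-1}\delta/4$ respectively. So $h$ is continuous, depends continuously on $f$ in the uniform topology, and satisfies
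$$h\circ f=A\circ h,\qquad|h-\mathrm{id}|<\delta/2 .$$
It commutes with translations by $\Gamma$. The induced map of $\TT^3$ is homotopic to the identity, hence onto.

\begin{lema}\label{l.foliation}
The sets $L_u=\{h^u=u\}$ are graphs of $1$-Lipschitz $C^1$ functions $\CC\to\RR$, tangent to $E^{cs}$. They project to an invariant foliation $\cF^{cs}$ of $\TT^3$.
\end{lema}

\begin{proof}
If $x\neq y$ lie in $L_u$, then $|t(f^ny)-t(f^nx)|<\delta$ for all $n$, so $y-x\notin\cC$ by \eqref{e.cone}. Each vertical line meets $L_u$, by the intermediate value theorem. Thus $L_u$ is a $1$-Lipschitz graph, and the proper continuous bijection $(z,h^u)$ is a global foliation chart. Both $f$ and $\Gamma$ permute the leaves.

Let $v$ be a limit of normalized secants of $L_u$ at $x$. Then $Df^nv$ is a limit of rescaled secants of $f^n(L_u)$, so it is never in $\operatorname{int}\cC$. Hence $v\in E^{cs}(x)$. The graph is therefore differentiable, with the continuous tangent plane $E^{cs}$.
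\end{proof}

This proves (a). Note that the distance between two points of a leaf is the distance between their $z$-coordinates. Each fiber of $h$ lies in a leaf and has diameter at most $\delta$.

\subsubsection{}
For $F$, the invariant leaf $L_0$ is $\CC\times\{0\}$, and on its unit disc $F$ is a rescaled copy of $\phi_0$. Since $h$ and $E^{cs}$ vary continuously with $f$, compact parts of $L_0$ vary continuously in the $C^1$ topology. Hyperbolic fixed points persist, and so do compact parts of their separatrices and of the basin of a sink. So every $f$ near $F$ satisfies:
\begin{itemize}
\item[(P3)] $f|_{L_0}$ has a fixed sink $p$ and a fixed saddle $q$ with $|\det Df|_{E^{cs}(q)}|>1$. Both unstable separatrices of $q$ in $L_0$ converge to $p$. The stable curve of $q$ has diameter greater than $\delta$.
\end{itemize}
Let $\cU$ be a $C^1$-open neighborhood of $F$ on which (P1)--(P3) hold. From now on $f\in\cU$.

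\subsection{Localizing the recurrence}

\subsubsection{}
Put $w(x)=K$ if $h(x)\in D$, and $w(x)=1/K$ otherwise. Let
$$w_n=\prod_{j=0}^{n-1}w\circ f^j,\qquad G=\sum_{n\ge0}w_n .$$

\begin{lema}\label{l.contraction}
For each $R$ there is $C_R$ such that, if $x,y$ lie in one leaf $L_u$ and $|x-y|\le R$, then $|f^nx-f^ny|\le C_R\,w_n(x)$ for all $n\ge0$.
\end{lema}

\begin{proof}
By (P1), $|fx-fy|=|f^sx-f^sy|\le|\lambda||x-y|+\delta/2$. So after a number of steps depending only on $R$, the distance is at most $\delta$ and remains so. It is then enough to check that $|x-y|\le\delta$ implies $|fx-fy|\le w(x)|x-y|$. This follows from (P2), because if $h(x)\notin D$ the segment $[x,y]$ stays at distance at least $\delta$ from $\Gamma$.
\end{proof}

Let $X=\{x\in\TT^3:h^{-1}(h(x))=\{x\}\}$, an invariant $G_\delta$ set, and let $H=H_f=\overline X$. Apply the lemma to the fiber of $f^{-n}x$. The fiber of $x$ then has diameter at most $C_\delta w_n(f^{-n}x)$, so
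\begin{equation}\label{e.trivial}
\limsup_{n\to\infty}\tfrac1n\#\{1\le j\le n:A^{-j}h(x)\in D\}<\tfrac12\quad\Longrightarrow\quad x\in X .
\end{equation}

\begin{lema}\label{l.H}
$H$ is the smallest closed set that $h$ maps onto $\TT^3$. It is a homoclinic class.
\end{lema}

\begin{proof}
Any set mapped onto $\TT^3$ contains $X$. By \eqref{e.trivial}, $h^{-1}(o)$ is a single fixed point $o_f$. By (P2) it is hyperbolic, with stable space $E^{cs}(o_f)$. Its stable manifold is tangent to $E^{cs}$ and its unstable manifold to $\cC$, so all its homoclinic points are transverse.

By compactness, $f^nx\to o_f$ if and only if $A^nh(x)\to o$, in either direction of time. So the set $P$ of homoclinic points of $o_f$ is the preimage of the dense set of homoclinic points of $o$. Hence $h(\overline P)=\TT^3$ and $\overline P\supset X$. Finally $P\subset X$ by \eqref{e.trivial}, so $\overline P=H$.
\end{proof}

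We let $Q=Q_f$ be the chain-recurrence class containing $H$.

\subsubsection{}
The next lemma concerns only the linear map.

\begin{lema}\label{l.path}
A continuous path in $\CC\times\RR$ along which $z$ is not constant contains a point $y$ with $A^{-n}y\notin D$ for all large $n$.
\end{lema}

\begin{proof}
Call a path \emph{wide} if its diameter is at least $3$ and $t$ varies by less than $\frac12$ along it. Some backward iterate of the given path is wide.

A wide path has a subpath of diameter at least $\frac12$ that avoids $D$. Indeed, if it meets the lift of $D$ centered at $k\in\Gamma$, take a subpath crossing the shell $\frac12\le|y-k|\le1$. The image of this subpath under $A^{-1}$ is wide again, since $|\lambda|<\frac16$. Repeating the step gives nested compact parameter intervals. Any point of their intersection gives the required $y$.
\end{proof}

\begin{prop}\label{p.finite}
If $\Lambda$ is compact, invariant and disjoint from $H$, then $h(\Lambda)$ is finite.
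\end{prop}

\begin{proof}
Cover $\Lambda$ by $N$ small balls disjoint from $H$. By Lemma \ref{l.path} and \eqref{e.trivial}, a path along which $h^s$ is not constant meets $X$. So $h^s$ is constant on a lift of each ball, and $h(\Lambda)$ is covered by $N$ bounded unstable segments of $A$. Since $h(\Lambda)=A^{-n}h(\Lambda)$, it is covered by $N$ segments of arbitrarily small length. Thus it has at most $N$ points.
\end{proof}

If $\Lambda\ne Q$ is a chain-recurrence class, then $h(\Lambda)$ is finite and chain transitive, so it is one periodic orbit. The fiber over a point $y$ lies in the disc
$$\Delta_y=\{x\in L_{t(y)}:|z(x)-z(y)|\le\delta\},$$
and $f$ maps $\Delta_y$ into the interior of $\Delta_{Ay}$ by (P1). This proves (c).

\subsubsection{}\label{s.milnor}
A \emph{$u$-curve} $\gamma$ is the graph $z=g(t)$ of a $1$-Lipschitz function on a compact interval. Its \emph{length} $|\gamma|$ is the length of that interval. We write $m_\gamma$ for the measure $dt$ on $\gamma$, and for its projection to $\TT^3$. By \eqref{e.cone}, $f$ maps $u$-curves to $u$-curves and multiplies distances on them by factors between $\sigma-1$ and $\sigma+1$.

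\begin{lema}\label{l.mean}
If $|\gamma|\le1$, then $\int w_n\,dm_\gamma\le2^{-n}$. In particular $\int G\,dm_\gamma\le2$.
\end{lema}

\begin{proof}
Let $I_n$ be the supremum of $\int w_n\,dm_\gamma$ over these curves, so $I_0=1$. The set $\gamma\cap\{w=K\}$ lies within $\frac72\delta$ of a single lattice point. Its image therefore lies in one $u$-curve of length at most $7\delta(\sigma+1)<1$. The whole of $f(\gamma)$ is a union of at most $\sigma+2$ curves of length at most $1$. Since $w_{n+1}=w\cdot(w_n\circ f)$, a change of variables gives
$$I_{n+1}\le\frac{K+(\sigma+2)/K}{\sigma-1}\,I_n\le\frac12I_n .\qedhere$$
\end{proof}

By Fubini's theorem on vertical segments, $w_n(x)\to0$ for Lebesgue almost every $x$. By Lemma \ref{l.contraction}, such a point is forward asymptotic to every point of its fiber. Every fiber meets $H$, so
\begin{equation}\label{e.omega}
\omega(x)\subset H\quad\text{for Lebesgue almost every }x .
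\end{equation}

Let $Q'=\bigcap U_n$ be a quasi-attractor. Applying \eqref{e.omega} to a point of $U_n$ shows that each of the nested compact sets $f(\overline{U_n})$ meets $H$. Hence $Q'$ meets $H$, and $Q'=Q$. Since quasi-attractors exist, this proves (b).

Remove from $\TT^3$ every member of a countable base that is disjoint from $\omega(x)$ for almost every $x$. What remains is the smallest closed set $\tilde Q$ containing almost every $\omega(x)$. It is invariant, it lies in $H$ by \eqref{e.omega}, and being smallest it is a Milnor attractor. If $\Lambda$ is any Milnor attractor, the basins of $\Lambda$ and $\Lambda\cap\tilde Q$ have equal volume. So $\Lambda\subset\tilde Q$, with equality if the basin of $\Lambda$ has full volume. This proves (e).

\subsection{The example satisfies the mechanism}

\subsubsection{}
By (P3), the fixed point $q$ is as in section \ref{s.mechanism}. Let $W^u_A\subset\TT^3$ be the unstable line of $0$ for $A$.

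\begin{lema}\label{l.loop}
Let $\xi$ be a nonzero real linear form depending only on $z$. For every $y\in W^u_A$ there is $x'\in W^u(q)$ with $h(x')=y$ and $\ell(x')=E^{cs}(x')\cap\ker\xi$.
\end{lema}

\begin{proof}
Work in $\CC\times\RR$, with $y=(0,u)$. By (P3), the set $J=(W^u(q)\cap L_0)\cup\{p\}$ is an invariant loop. Its image under $h$ is compact and $A$-invariant, so it is $\{0\}$.

Strong unstable leaves are $1$-Lipschitz graphs over the whole $t$-axis, so each meets $L_0$ and $L_u$ exactly once. Slide $J$ along them to a loop $J_u\subset L_u$. Points on one strong unstable leaf are asymptotic in the past, and so have the same $h^s$. It follows that $h(J_u)=\{y\}$, and that $J_u$ consists of $W^u(q)\cap L_u$ and one further point.

The function $\xi$ attains its maximum and its minimum on $J_u$ at two different points. At least one of them, $x'$, lies in $W^u(q)$. Through $x'$ the transverse surfaces $W^u(q)$ and $L_u$ meet in a $C^1$ arc, contained in $J_u$ and tangent to $\ell(x')$. Since $x'$ is an extremum, $\xi$ vanishes on $\ell(x')$.
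\end{proof}

\subsubsection{}
It remains to choose the returns so that they avoid a fixed ball.

\begin{prop}\label{p.dense}
Let $O\subset\TT^3$ be open and nonempty. The maps $f$ having a periodic source in $h_f^{-1}(O)$ form an open and dense subset of $\cU\cap\Diff^r(\TT^3)$.
\end{prop}

\begin{proof}
Openness follows from the persistence of sources and the continuity of $f\mapsto h_f$. To prove density, fix $f$ and an open ball $O'$ whose closure lies in $O$.

By (P3), $h^s$ is not constant on $W^s(q)$. Lemma \ref{l.path} gives $x\in W^s(q)$ such that the backward orbit of $y=h(x)$ eventually avoids $D$. In particular $x\in X$ and $y\notin W^u_A$. Since $A^jy\to0$ as $j\to+\infty$, the point $y$ is not periodic. It is not in its own $\alpha$-limit set either, since that set would then contain $0$. So there is $\eta>0$ with
$$d(A^jy,y)>2\eta\quad\text{for all }j\ne0 .$$

The line $W^u_A$ is dense. Take a segment of it inside $O'$, and a forward iterate $S$ of this segment long enough to meet every stable disc of $A$ of radius $\eta$. Choose $s_n\in S$ in the stable disc of radius $\eta$ around $A^{-n}y$, and put $y_n=A^ns_n$. Then
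$$d(A^{-j}y_n,A^{-j}y)\le|\lambda|^{n-j}\eta\qquad(0\le j\le n).$$
In particular $y_n\to y$. For $j\ge n$, the point $A^{-j}y_n$ lies in a fixed compact segment of $W^u_A$, which does not contain $y$. Therefore $y$ is not in the closure of $\{A^jy,\ A^{-j}y_n:j,n\ge1\}$.

Choose $\xi$ with $T_xW^s(q)=E^{cs}(x)\cap\ker\xi$, and let $x_n\in h^{-1}(y_n)$ be given by Lemma \ref{l.loop}. Since $x\in X$, we have $x_n\to x$. Hence $\ell(x_n)\to T_xW^s(q)$, which is hypothesis (i) of Proposition \ref{p.source}. Hypothesis (ii) follows from the previous paragraph and the continuity of $h$. Hypothesis (iii) holds for $W=h_f^{-1}(O')$, by the choice of $S$.

We obtain maps $g$ arbitrarily $C^r$-close to $f$ with a source in $W$. When $g$ is close enough, $W\subset h_g^{-1}(O)$.
\end{proof}

Let $O$ run through a countable base. For $C^r$-generic $f$, the closure of the set of sources is mapped onto $\TT^3$, and so it contains $H$ by Lemma \ref{l.H}. The orbit of each source is a class different from $Q$. Thus there are infinitely many of them, and the only quasi-attractor is not isolated. This proves (d).

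\subsection{Ergodic properties}

\subsubsection{}
Assume that $f$ is $C^2$ until the end of section \ref{s.srb}. One estimate on secants controls both the distortion along $u$-curves and the holonomy between them. For $y-x\in\cC\setminus\{0\}$, put $T_n(x,y)=|f^ny-f^nx|/|y-x|$.

\begin{lema}\label{l.distortion}
There is a constant $C$ such that, for any two such pairs and any $n$,
$$\Big|\log\frac{T_n(x,y)}{T_n(x',y')}\Big|\le C\Big(1+\sum_{j<n}d_j\Big),\qquad d_j=|f^jx-f^jx'|+|f^jy-f^jy'| .$$
\end{lema}

\begin{proof}
Let $M_j=(M_j^s,M_j^u)$ be the average of $Df$ on the segment $[f^jx,f^jy]$. Let $(s_j,1)$ be the direction of this segment, so $|s_j|\le1$. Then
$$s_{j+1}=\frac{M_j^s(s_j,1)}{M_j^u(s_j,1)},\qquad T_n(x,y)=\prod_{j<n}M_j^u(s_j,1).$$
Use primes for the second pair. Since $Df$ is Lipschitz, $\|M_j-M_j'\|=O(d_j)$. By (P2), the quotient above is Lipschitz in $M_j$, and Lipschitz in $s_j$ with constant $\frac K{\sigma-1}+\frac K{(\sigma-1)^2}<\frac12$. Thus
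$$|s_{j+1}-s'_{j+1}|\le\tfrac12|s_j-s_j'|+O(d_j),$$
and so $\sum_{j<n}|s_j-s_j'|=O(1+\sum_{j<n}d_j)$. The lemma follows, since $\log M^u(s,1)$ is Lipschitz in $(M,s)$.
\end{proof}

Suppose that all four points lie on a $u$-curve $\gamma$ with $|f^n\gamma|\le3$. Then $d_j\le6(\sigma-1)^{j-n}$. Taking for $x',y'$ the endpoints of $\gamma$, we get
\begin{equation}\label{e.distortion}
f^n_*\frac{m_\gamma}{|\gamma|}\ \asymp\ \frac{m_{f^n\gamma}}{|f^n\gamma|}.
\end{equation}
Here $\asymp$ means that each side is at most a constant times the other, with a constant depending only on $f$.

\begin{lema}\label{l.zeroone}
Let $Z\subset\TT^3$ be an invariant Borel set that contains every point forward asymptotic to one of its points. If $Z$ has positive measure on some $u$-curve, then it has full measure on every $u$-curve.
\end{lema}

\begin{proof}
Suppose not, and let $0<\eta<\frac12$. Iterate short arcs around density points of $Z$ and of its complement. By \eqref{e.distortion}, we obtain $u$-curves $\gamma,\gamma'$ with
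$$|\gamma|=1,\qquad|\gamma'|=3,\qquad m_\gamma(Z)>1-\eta,\qquad m_{\gamma'}(Z)<\eta .$$
The stable plane of $A$ is dense in $\TT^3$. So there is $R\geq1$, depending only on $\Gamma$, such that $\{|z|<R,\ |t|<\frac12\}$ projects onto $\TT^3$. After translating $\gamma'$ by an element of $\Gamma$, the midpoints of the two curves differ by a vector of this set. Then $h^u(\gamma)\subset h^u(\gamma')$. Hence the leaf through $x\in\gamma$ meets $\gamma'$ in exactly one point $\pi x$, and $|x-\pi x|\le R+2$.

Let $E=\gamma\cap Z\cap\{G\le4\}$. By Lemma \ref{l.mean}, $m_\gamma(E)\ge\frac12-\eta$. By Lemma \ref{l.contraction}, each $x\in E$ satisfies
$$\sum_{j\ge0}|f^jx-f^j\pi x|\le4C_{R+2}.$$
In particular $\pi(E)\subset Z$.

For distinct $x,y\in E$, Lemma \ref{l.distortion} now gives $T_n(x,y)\asymp T_n(\pi x,\pi y)$ for all $n$. The numerators of these two quotients are both within $\delta$ of $\sigma^n|h^u(y)-h^u(x)|$, which tends to infinity. Letting $n\to\infty$ gives $|\pi y-\pi x|\asymp|y-x|$. So, for some $c_0>0$ independent of $\eta$,
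$$\eta>m_{\gamma'}(\pi(E))\ge c_0\big(\tfrac12-\eta\big).$$
This is false for small $\eta$.
\end{proof}

\subsubsection{}\label{s.srb}
We can now construct the SRB measure.

\begin{prop}\label{p.srb}
If $f\in\cU$ is $C^2$, there is an invariant probability $\mu$ with support $H$ such that, for Lebesgue almost every $x$,
$$\frac1n\sum_{j<n}\delta_{f^jx}\to\mu\qquad\text{and}\qquad\omega(x)=H .$$
\end{prop}

\begin{proof}
Let $\cS$ be the space of $u$-curves of length in $[1,2]$, with the Hausdorff topology, modulo $\Gamma$. It is compact by the Arzel\`a--Ascoli theorem, and $\gamma\mapsto m_\gamma$ is continuous on it.

Fix a $u$-curve $\gamma_0$ of length $1$, and cut $f^j\gamma_0$ into curves of $\cS$. Let $P_j$ be the probability on $\cS$ that gives each piece $\gamma$ the weight $|f^{-j}\gamma|$. By \eqref{e.distortion}, $f^j_*m_{\gamma_0}\asymp\int m_\gamma\,dP_j$. Take Ces\`aro averages of both sides and pass to a convergent subsequence. We obtain an invariant probability $\mu$ and a probability $P$ on $\cS$ with
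\begin{equation}\label{e.mu}
\mu\asymp\int m_\gamma\,dP(\gamma).
\end{equation}

Let $\varphi$ be continuous. Let $Z$ be the set where its forward Birkhoff averages converge to a limit that is at least $\int\varphi\,d\mu$. By Birkhoff's theorem $\mu(Z)>0$. By \eqref{e.mu} and Lemma \ref{l.zeroone}, $Z$ has full measure on every $u$-curve, and hence has full volume. Apply this to $\pm\varphi$, with $\varphi$ in a countable dense set. This gives the convergence to $\mu$ almost everywhere.

Together with \eqref{e.omega}, it also gives $\supp\mu\subset\omega(x)\subset H$ for almost every $x$. By \eqref{e.mu}, $\supp\mu$ contains any curve $\gamma\in\supp P$. Along the path $A^nh(\gamma)$, the oscillation of $z$ tends to zero and that of $t$ tends to infinity. Since long unstable segments of $A$ become dense, $h(\supp\mu)=\TT^3$. Lemma \ref{l.H} gives $H\subset\supp\mu$.
\end{proof}

In particular $\mu$ is the only SRB measure.

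\subsubsection{}
The equality $\omega(x)=H$ almost everywhere passes to $C^1$-generic maps. For a nonempty open set $O$, consider the function
$$f\longmapsto\Leb\Big(h_f^{-1}\Big(\bigcup_{n\ge0}A^{-n}O\Big)\Big)$$
on $\cU$. It is lower semicontinuous by Fatou's lemma. By Proposition \ref{p.srb}, it equals $1$ on the dense set of $C^2$ maps. So it equals $1$ on a residual set.

Let $O$ run through a countable base. For generic $f$ and almost every $x$, the forward orbit of $h(x)$ is dense, so $h(\omega(x))=\TT^3$. Lemma \ref{l.H} and \eqref{e.omega} give $\omega(x)=H$. Generically we also have $H=Q$, by section \ref{s.conley}.

Whenever $\omega(x)=H$ almost everywhere, a compact invariant set has a basin of full volume if it contains $H$, and a null basin otherwise. Then $H$ is the only Milnor attractor, and it is minimal. This completes (f).

\subsubsection{}
Finally, let $f\in\cU$ be arbitrary, and let $\nu$ be an ergodic invariant probability.

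Suppose that $h_*\nu(D)\ge\frac12$. Each fiber lies in a disc $\Delta_y$, on which $f^n$ is $K^n$-Lipschitz by (P2). So for fixed $\eta$ it has $(n,\eta)$-spanning sets with $O(K^{2n})$ points. By \eqref{e.LW} and \eqref{e.concentration},
$$\ent(f,\nu)\le\tfrac23\log\sigma+2\log K<\log\sigma .$$

Suppose instead that $h_*\nu(D)<\frac12$. Then $\nu(X)=1$, by Birkhoff's theorem and \eqref{e.trivial}. So $h$ is an isomorphism from $(f,\nu)$ to $(A,h_*\nu)$, and $\nu$ is determined by $h_*\nu$. Hence $\ent(f,\nu)\le\log\sigma$, with equality exactly when $h_*\nu=\Leb$.

The measure $\Leb$ has an invariant lift under $h$, obtained by averaging any lift. It therefore has an ergodic one. Since $\Leb(D)<\frac12$ by \eqref{e.concentration}, this lift falls under the second case. Thus exactly one ergodic measure has entropy $\log\sigma$, and all the others have less. The variational principle and the ergodic decomposition give (g). This completes the proof of Theorem A. \qed

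\end{document}
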